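\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\ka}{\kappa}
\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{center}
\Large{\bf Hopf algebras whose twisted partial actions are globalizable}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Over an algebraically closed field, we determine the Hopf algebras all of whose symmetric twisted partial actions are globalizable: the universal grading group must be countable, and every degree must contain a group-like element. Globalization fails already for a semisimple Hopf algebra of dimension $8$ acting on the base field. For actions on fields, the problem contains the central embedding problem of Galois theory. On the other hand, over any field, every symmetric twisted partial action becomes globalizable on passing to sufficiently large, possibly infinite, matrices.
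\end{abstract}

\section{Introduction}

Twisted partial actions of groups were introduced by R. Exel \cite{E} for $C^*$-algebras and were carried over to rings in \cite{DES1}. Partial actions of Hopf algebras go back to S. Caenepeel and K. Janssen \cite{CJ}. The two notions were merged in \cite{ABDP1}, where the crossed products by symmetric twisted partial Hopf actions were identified with the partially cleft extensions.

The basic examples arise by cutting a global action down to an ideal generated by a central idempotent. The globalization problem asks whether there are any others. In the absence of a twisting there are none, either for unital partial group actions \cite{DE} or for partial Hopf actions on unital algebras \cite{AB}; see \cite{AF} for recent work without units. For twisted partial group actions, M. Dokuchaev, R. Exel and J. J. Sim\'on \cite{DES2} reduced the problem to that of extending the cocycle, and solved the latter for products of indecomposable rings. Higher cocycles were treated in \cite{DKS}. The corresponding reduction for Hopf algebras is the main theorem of M. M. S. Alves, E. Batista, M. Dokuchaev and A. Paques \cite{ABDP2}. Their criterion does not say when the required extension exists, and both examples to which they apply it are globalizable.

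The purpose of this article is to decide for which Hopf algebras the extension always exists. In Section~\ref{sec:actions} we write the axioms in terms of comodules. We then show that a symmetric twisted partial action can fail to be global only along the universal grading $H=\bigoplus_{g\in U}H_g$. We also give a way of producing such actions from functors, which is a variation on the twisted action on $\Hom(H,A)$ constructed in \cite{ABDP2}.

Section~\ref{sec:glob} contains the main result, Theorem~\ref{thm:main}:
\begin{quote}
\emph{All symmetric twisted partial actions of a Hopf algebra $H$ over an algebraically closed field are globalizable if and only if $U$ is countable and each $H_g$ contains a group-like element.}
\end{quote}
No finiteness, commutativity or semisimplicity is assumed. The field may be arbitrary provided that the simple $H$-comodules have only scalar endomorphisms; without this proviso we do not obtain a classification.

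The principal point is the necessity of the group-like elements. We show that a globalization forces certain projective modules to be divisible, and we violate this with the help of G. M. Bergman's realization theorem for monoids of projective modules \cite{Be}. The same obstruction is visible in small examples. It shows that one of the actions of $(\ka G)^*$ on $\ka$ described in \cite[Section 2]{ABDP2} has no globalization. For actions of $(\ka G)^*$ on larger fields it becomes the obstruction to a Galois embedding problem.

In Section~\ref{sec:stable} we prove that all obstructions are unstable. For every Hopf algebra over every field, the induced action on sufficiently large matrices is globalizable. The proof adapts the stabilization trick of J. Packer and I. Raeburn \cite{PR}. For globalization up to Morita equivalence in the untwisted group case, see \cite{Ab} and \cite{ADES}.

\section{Symmetric twisted partial actions and gradings}\label{sec:actions}

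Throughout, $\ka$ is a field and $H$ is a Hopf algebra over $\ka$ with bijective antipode. Algebras are unital unless stated otherwise. We write $\C$ for the category of finite-dimensional right $H$-comodules, $\ka$ for the trivial comodule, and $X^{\tr}$ for the space $X$ with the trivial coaction. A coalgebra is called \emph{split} if its simple comodules have only scalar endomorphisms. This is automatic if $\ka$ is algebraically closed.

Operators are extended by the identity to the tensor factors on which they do not act, and flips of vector spaces are suppressed. For $X\in\C$ let $\rho_X\in\End(X)\ot H$ be the matrix of the coaction. It is invertible, and $\rho_{X\ot Y}=\rho_X\rho_Y$. Given an algebra $A$ and $f\in\Hom(H,A)$, put
\[
f_X=(\id\ot f)(\rho_X)\in\End(X)\ot A=\End_A(X\ot A).
\]
As usual, $f\mapsto(f_X)$ identifies the convolution algebra $\Hom(H,A)$ with the algebra of all such families which are natural in $X$. In the same way, maps $\omega\in\Hom(H\ot H,A)$ correspond to families $\omega_{X,Y}\in\End(X\ot Y)\ot A$ which are natural in $X$ and $Y$.

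For a linear map $\cdot:H\ot A\to A$, let $\alpha_X(a)$ be the family of the map $x\mapsto x\cdot a$. We apply $\alpha_X$ to matrices over $A$ entry by entry. Finally, put $e(x)=x\cdot 1_A$, so that $e_X=\alpha_X(1_A)$. In this notation the axioms of \cite[Section 2]{ABDP2} take the following form.

\begin{defi}\label{def:action}
A symmetric twisted partial action of $H$ on $A$ consists of linear maps $\cdot:H\ot A\to A$ and $\omega,\omega':H\ot H\to A$ such that, for all $X,Y,Z\in\C$ and $a\in A$:
\begin{enumerate}
\item[(T1)] $\alpha_\ka=\id$, $\alpha_X$ is multiplicative, and $\alpha_X(e_Y)=e_Xe_{X\ot Y}$.
\item[(T2)] $\alpha_X(\alpha_Y(a))\,\omega_{X,Y}=\omega_{X,Y}\,\alpha_{X\ot Y}(a)$.
\item[(T3)] $\omega_{X,\ka}=\omega_{\ka,X}=e_X$ and $\alpha_X(\omega_{Y,Z})\,\omega_{X,Y\ot Z}=\omega_{X,Y}\,\omega_{X\ot Y,Z}$.
\item[(T4)] The maps $x\ot y\mapsto e(x)\epsilon(y)$ and $x\ot y\mapsto e(xy)$ are central in $\Hom(H\ot H,A)$.
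\item[(T5)] $\omega_{X,Y}$ and $\omega'_{X,Y}$ are mutually inverse elements of the corner of $\End(X\ot Y)\ot A$ with unit $e_Xe_{X\ot Y}$.
\end{enumerate}
\end{defi}

Condition (T4) says that $e$ takes values in the center $Z(A)$ and that the two maps commute with $(H\ot H)^*$. Hence $e_X$ and $e_{X\ot Y}$ commute with every family, natural in $X$ and $Y$, whose entries centralize $Z(A)$.

A \emph{grading} of $H$ by a group $U$ is a decomposition $H=\bigoplus_{g\in U}H_g$ into non-zero subcoalgebras with $1_H\in H_1$ and $H_gH_h\subseteq H_{gh}$. Then $\C=\bigoplus_g\C_g$, where $\C_g$ is the category of finite-dimensional $H_g$-comodules, and $\C_g\ot\C_h\subseteq\C_{gh}$. We recall the finest grading (cf.\ \cite{GN}, \cite[Section 4.14]{EGNO}).

\begin{defi}\label{def:U}
The universal grading group $U(H)$ is the monoid generated by symbols $[X]$, for $X\in\C$ indecomposable, with the relations
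\begin{enumerate}[\rm(i)]
\item $[\ka]=1$;
\item $[X]=[Y]$ if there is a non-zero morphism $X\to Y$;
\item $[X][Y]=[Z]$ if $Z$ is a direct summand of $X\ot Y$.
\end{enumerate}
\end{defi}

The evaluation map gives $[X^*][X]=1$, so $U(H)$ is a group, and by (iii) each of its elements is of the form $[X]$. Let $\C_g$ consist of the direct sums of indecomposables of class $g$. By (ii) we have $\C=\bigoplus_g\C_g$, and the coefficient coalgebras $H_g$ of the $\C_g$ form a grading of $H$.

\begin{prop}\label{prop:idem}
Let $H$ be split, with its universal grading, and consider a symmetric twisted partial action of $H$ on $A$. There are central idempotents $1_g\in A$, $g\in U(H)$, with $1_1=1_A$, such that
\begin{equation}\label{eq:idem}
e_X=1_g,\qquad \alpha_X(1_h)=1_g1_{gh}\qquad\text{for all } X\in\C_g,\ h\in U(H).
\end{equation}
\end{prop}

\begin{proof}
Let $X_1,\dots,X_r$ be indecomposable and put $p=e_{X_1\ot\cdots\ot X_r}$. By (T4), $p$ commutes with $f_{X_1\ot\cdots\ot X_i}$ for all $f\in H^*$ and all $i$. Equivalently, $p\ot1_H$ commutes with $\rho_{X_1}\cdots\rho_{X_i}$. These matrices are invertible, so $p\ot 1_H$ commutes with each $\rho_{X_i}$. Thus $p$ centralizes the image $D_i$ of $H^*$ in $\End(X_i)$. Since $p=(\id\ot e)(\rho_{X_1}\cdots\rho_{X_r})$, it belongs to $D_1\ot\cdots\ot D_r\ot Z(A)$. Therefore
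\[
p\in Z(D_1)\ot\cdots\ot Z(D_r)\ot Z(A).
\]
The algebra $Z(D_i)$ consists of endomorphisms of the indecomposable comodule $X_i$, so it is local. It acts by scalars on a simple subcomodule, so its residue field is $\ka$. The displayed commutative algebra is thus the sum of $Z(A)$ and a nilpotent ideal. Consequently the idempotent $p$ equals an element $z(X_1,\dots,X_r)\in Z(A)$.

By the naturality of $e$, this element does not change when one of the relations (i)--(iii) is applied inside the word $[X_1]\cdots[X_r]$. So it depends only on the product $g\in U(H)$, and we call it $1_g$. The second formula in (\ref{eq:idem}) is (T1) for a non-zero $Y\in\C_h$.
\end{proof}

For instance, the Sweedler algebra has trivial $U(H)$, which explains the observation in \cite{ABDP2} that its symmetric twisted partial actions are global.

\begin{ex}\label{ex:functor}
Let $H$ be graded by any group $U$, let $g\in U$, and let $\Gamma$ be an algebra. Suppose that we are given a $\ka$-linear functor $F$ from $\C_g$ to $\Gamma$-modules, together with isomorphisms
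\[
\theta_{T,X}:F(T\ot X)\longrightarrow X\ot F(T),\qquad T\in\C_g,\ X\in\C_1,
\]
which are natural in $T$ and $X$ and satisfy $\theta_{T,\ka}=\id$. Let $A$ be the algebra of natural endomorphisms $a=(a(T))_T$ of $F$. The elements of $\End(X)\ot A$ are the natural endomorphisms of $X\ot F$. For $X,Y\in\C_1$ put
\begin{equation}\label{eq:functor}
\alpha_X(a)(T)=\theta_{T,X}\,a(T\ot X)\,\theta_{T,X}^{-1},\qquad
\omega_{X,Y}(T)=\theta_{T,X}\,\theta_{T\ot X,Y}\,\theta_{T,X\ot Y}^{-1}.
\end{equation}
Then $e_X=1$ and $\omega$ is invertible and normalized. Conditions (T1) and (T2) are immediate, and both sides of the cocycle identity in (T3) are equal to
\[
\theta_{T,X}\,\theta_{T\ot X,Y}\,\theta_{T\ot X\ot Y,Z}\,\theta_{T,X\ot Y\ot Z}^{-1}.
\]
So we have a twisted action of $H_1$ on $A$. We extend it by zero: $\alpha_X$, $\omega_{X,Y}$ and $\omega'_{X,Y}$ are declared to vanish when one of their indices lies in some $\C_h$ with $h\neq1$. For homogeneous comodules not all of degree $1$, both sides of each identity in (T1)--(T3) vanish. Condition (T4) holds because $e_X$ is $0$ or $1$ according to the degree of $X$. The result is a symmetric twisted partial action of $H$ on $A$.
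\end{ex}

\section{Globalization}\label{sec:glob}

Following \cite{ABDP2}, a symmetric twisted partial action on $A$ is called \emph{globalizable} if $A$ can be embedded as an ideal in a possibly non-unital twisted $H$-module algebra $B$, with invertible cocycle, so that the structure induced on $A$ by $B$ is the given one. We use this notion only through the following criterion.

\begin{thm}[{\cite[Theorem 3.3]{ABDP2}}]\label{thm:criterion}
A symmetric twisted partial action of $H$ on $A$ is globalizable if and only if there is a convolution invertible $w\in\Hom(H\ot H,A)$ such that $w_{X,\ka}=w_{\ka,X}=1$ and
\begin{align}
\alpha_X(w_{Y,Z})\,w_{X,Y\ot Z}&=e_X\,w_{X,Y}\,w_{X\ot Y,Z},\label{eq:w1}\\
e_Xe_{X\ot Y}\,w_{X,Y}&=\omega_{X,Y}\label{eq:w2}
\end{align}
for all $X,Y,Z\in\C$.
\end{thm}

The analogue of (\ref{eq:w2}) for $w^{-1}$ and $\omega'$, which is also listed in \cite{ABDP2}, follows from (T4) and (T5). We call such a $w$ an \emph{extension} of $\omega$. We can now state the classification.

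\begin{thm}\label{thm:main}
Let $H$ be a split Hopf algebra, for example any Hopf algebra with bijective antipode over an algebraically closed field. Let $H=\bigoplus_{g\in U}H_g$ be its universal grading. Then all symmetric twisted partial actions of $H$ are globalizable if and only if
\begin{enumerate}[\rm(a)]
\item every $H_g$ contains a group-like element, and
\item $U$ is countable.
\end{enumerate}
\end{thm}

The necessity of (a) rests on the following obstruction.

\begin{lemma}\label{lem:obstruction}
In Example~\ref{ex:functor}, assume that $F$ is exact. Suppose that the action is globalizable, either on $A$ or on a unital subalgebra to which $\alpha$, $\omega$ and $\omega'$ restrict. Then for every $Z\in\C_g$ there is a $\Gamma$-module $P$ with $F(Z)\cong P^{\dim Z}$.
\end{lemma}

\begin{proof}
In either case $\omega$ has an extension $w$ with values in $A$. Fix $Z\in\C_g$. For $T\in\C_g$ and $Y\in\C_{g^{-1}}$ we have $Y\ot Z\in\C_1$, so there are isomorphisms
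\[
\Psi_{T,Y}=w_{Y,Z}(T)\,\theta_{T,Y\ot Z}:\ F(T\ot Y\ot Z)\longrightarrow Y\ot Z\ot F(T),
\]
natural in $T$ and $Y$. Let $X\in\C_1$. By (\ref{eq:w2}) we have $w_{X,Y\ot Z}=\omega_{X,Y\ot Z}$. Using (\ref{eq:functor}) and then (\ref{eq:w1}), we get
\begin{equation}\label{eq:psi}
\begin{aligned}
\theta_{T,X}\,\Psi_{T\ot X,Y}
&=\alpha_X(w_{Y,Z})(T)\;\theta_{T,X}\,\theta_{T\ot X,Y\ot Z}\\
&=\big(\alpha_X(w_{Y,Z})\,w_{X,Y\ot Z}\big)(T)\;\theta_{T,X\ot Y\ot Z}\\
&=w_{X,Y}(T)\,\Psi_{T,X\ot Y}.
\end{aligned}
\end{equation}

For $T,T'\in\C_g$ and $Y,Y'\in\C_{g^{-1}}$, call a morphism $f:T\ot Y\to T'\ot Y'$ \emph{admissible} if
\[
\Psi_{T',Y'}\,F(f\ot\id_Z)\,\Psi_{T,Y}^{-1}=\id_Z\ot f'
\]
for some $\Gamma$-linear map $f':Y\ot F(T)\to Y'\ot F(T')$. Composites of admissible morphisms are admissible. By naturality, so is the tensor product of morphisms $T\to T'$ and $Y\to Y'$. By (\ref{eq:psi}), so is the identification $(T\ot X)\ot Y\to T\ot(X\ot Y)$ for $X\in\C_1$, with $f'=w_{X,Y}(T)^{-1}\theta_{T,X}$.

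Using duals, choose $T,T',Y,Y'$ as above together with non-zero morphisms $p:T\ot Y\to\ka$ and $i:\ka\to T'\ot Y'$. Put $X=Y'\ot T\in\C_1$. The morphism $f=ip$ factors as
\[
T\ot Y\xrightarrow{\ (i\ot\id_T)\ot\id_Y\ }(T'\ot X)\ot Y=T'\ot(X\ot Y)\xrightarrow{\ \id_{T'}\ot(\id_{Y'}\ot p)\ }T'\ot Y',
\]
so it is admissible. The image of $f\ot\id_Z$ is isomorphic to $Z$. Since $F$ is exact, $F(Z)$ is isomorphic to the image of $\id_Z\ot f'$. Thus we may take $P=\operatorname{Im}f'$.
\end{proof}

The matrix algebra $M_m(A)$ carries the entrywise action, with the cocycle embedded as scalar matrices. The next result applies to all matrix sizes at once.

\begin{prop}\label{prop:bergman}
Let $H$ be split and graded by a group $U$, and let $g\in U$. There is a symmetric twisted partial action of $H$ on an algebra $A$ with the following property: if the action on $M_m(A)$ is globalizable, then $H_g$ has a comodule of dimension $m$.
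\end{prop}

\begin{proof}
We use \cite[Theorem 6.2]{Be}. Let $\Sigma$ be a finitely generated commutative monoid in which $x+y=0$ implies $x=y=0$, and which has an element $u\neq0$ such that every element is a summand of a multiple of $u$. The theorem states that $\Sigma$ is isomorphic to the monoid of isomorphism classes of finitely generated projective modules over some $\ka$-algebra $\Gamma$.

This applies to $\Sigma=\{\dim T:T\in\C_g\}$, which is a non-zero submonoid of $\mathbb N$. So we obtain an algebra $\Gamma$ whose finitely generated projective modules are classified by an additive \emph{rank}, with $\Sigma$ as its set of values.

Next, let $D$ be any split coalgebra. For a simple $D$-comodule $S$ with injective hull $I_S$, put $\mu_S(T)=\Hom^D(T,I_S)^*$. This is an exact functor of the finite-dimensional comodule $T$, and $\dim\mu_S(T)$ is the multiplicity of $S$ as a composition factor of $T$. Every exact $\ka$-linear functor $\Phi$ from finite-dimensional $D$-comodules to finite-dimensional vector spaces satisfies
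\begin{equation}\label{eq:exact}
\Phi\cong\bigoplus_S\mu_S\ot\Phi(S).
\end{equation}
Indeed, the exact contravariant functor $T\mapsto\Phi(T)^*$ is represented by an injective comodule $J$ (see \cite[Chapter II]{Ga}), and $J\cong\bigoplus_SI_S\ot\Hom^D(S,J)$.

For each simple $S\in\C_g$ choose a projective $\Gamma$-module $P_S$ of rank $\dim S$, and define
\[
F(T)=\bigoplus_S\mu_S(T)\ot P_S,\qquad T\in\C_g.
\]
Then $F$ is exact, and $F(T)$ is projective of rank $\dim T$.

Now take $D=H_g\ot H_1$. It is split, since its simple comodules are the external tensor products of simple comodules. Consider the coalgebra maps $D\to H_g$ given by multiplication and by $\id\ot\epsilon$. Let $\Phi_1$ and $\Phi_2$ be the composites of $F$ with the corresponding corestriction functors. Applying (\ref{eq:exact}) to the coefficient of each $P_S$ gives
\[
\Phi_i\cong\bigoplus_{S'}\mu_{S'}\ot\Phi_i(S'),\qquad i=1,2,
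\]
where $S'$ runs over the simple $D$-comodules. The modules $\Phi_1(S')$ and $\Phi_2(S')$ both have rank $\dim S'$, so they are isomorphic. Hence $\Phi_1\cong\Phi_2$. Evaluating on the external tensor product of $T\in\C_g$ and $X\in\C_1$, we obtain natural isomorphisms $\theta_{T,X}:F(T\ot X)\to X\ot F(T)$. After replacing $\theta_{T,X}$ by $\theta_{T,\ka}^{-1}\theta_{T,X}$, we have $\theta_{T,\ka}=\id$.

Let $A$ be the algebra of Example~\ref{ex:functor}. The action on $M_m(A)$ is the one associated with the functor $F^m$. If it is globalizable and $0\ne Z\in\C_g$, Lemma~\ref{lem:obstruction} gives $F(Z)^m\cong P^{\dim Z}$. Then $P$ is finitely generated projective of rank $m$, so $m\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) \emph{Conditions (a) and (b) are sufficient.} Enumerate $U$ as $g_0=1,g_1,g_2,\dots$, and choose group-like elements $x_i\in H_{g_i}$ with $x_0=1_H$. For group-like elements $x,x'$ and a comodule $Y$, let $xYx'$ be the space $Y$ with the coaction $v\mapsto v_{(0)}\ot xv_{(1)}x'$.

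Given a symmetric twisted partial action, take the idempotents of Proposition~\ref{prop:idem} and put
\[
q_{g,i}=1_{gg_i}\prod_{j<i}(1_A-1_{gg_j}).
\]
For fixed $g$, these are orthogonal central idempotents and $q_{g,0}=1_g$. As $gg_i=1$ for some $i$, only finitely many of them are non-zero, and their sum is $1_A$. By (\ref{eq:idem}),
\begin{equation}\label{eq:q}
\alpha_X(q_{h,j})=1_g\,q_{gh,j}\qquad\text{for }X\in\C_g.
\end{equation}
For $X\in\C_g$ and $Y\in\C_h$ define
\begin{equation}\label{eq:formula}
w_{X,Y}=\sum_{i,j}q_{g,i}\,q_{gh,j}\;\omega_{Xx_i,\;x_i^{-1}Yx_j}.
\end{equation}
This family is natural. By (T5), the cocycle in the $(i,j)$-term is invertible in the corner with unit $1_{gg_i}1_{ghg_j}$. This unit dominates $q_{g,i}q_{gh,j}$, so $w$ is invertible.

If $X=\ka$, only the terms with $i=0$ survive, and if $Y=\ka$, only those with $i=j$. So $w$ is normalized by (T3). After multiplication by $1_g1_{gh}$ only the term $i=j=0$ survives, which gives (\ref{eq:w2}).

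To check (\ref{eq:w1}), let $Z\in\C_l$. Both sides vanish on $1_A-1_g$, so it suffices to compare them after multiplication by $1_g\,q_{gh,i}\,q_{ghl,j}$. Put $Y'=Yx_i$ and $Z'=x_i^{-1}Zx_j$. By (\ref{eq:q}) and (\ref{eq:formula}), the two sides become the corresponding multiples of
\[
\alpha_X(\omega_{Y',Z'})\,\omega_{X,Y'\ot Z'}\qquad\text{and}\qquad\omega_{X,Y'}\,\omega_{X\ot Y',Z'}.
\]
These are equal by (T3). So $w$ is an extension of $\omega$.

\medskip
(2) \emph{Condition (a) is necessary.} Apply Proposition~\ref{prop:bergman} with $m=1$. A one-dimensional $H_g$-comodule is given by a group-like element of $H_g$.

\medskip
(3) \emph{Condition (b) is necessary.} By (2) we may assume (a). Suppose that $U$ is uncountable, and fix $s\in U$ with $s\neq1$. Let $\Lambda=\mathbb Z/r\mathbb Z$, where $r$ is the order of $s$ (take $r=0$ if the order is infinite). Choose a map $\nu:U\to\Lambda$ with $\nu(su)=\nu(u)+1$.

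The set $I$ of cosets $\langle s\rangle u$ is uncountable. Let $R$ be the group algebra of $\bigoplus_I\Lambda$, and let $t_u=t_{su}\in R$ be the generator of the summand indexed by $\langle s\rangle u$. Let $\Omega$ be the set of non-empty unions $S\subseteq U$ of these cosets, viewed as an open subset of $\{0,1\}^I$. For $S\in\Omega$, let $R_S\subseteq R$ be the subalgebra generated by the elements $t_ut_v^{-1}$ with $u,v\in S$.

Let $A$ be the commutative algebra of all functions $a(S,u)\in R_S$, defined for $u\in S\in\Omega$, which satisfy $a(S,su)=a(S,u)$ and are locally constant in $S$ for each $u$. The expression
\[
c(u_0,u_1,u_2)=(t_{u_2}t_{u_1}^{-1})^{\nu(u_1)-\nu(u_0)}
\]
is invariant under simultaneous left multiplication of the arguments by $s$. It equals $1$ if $u_0=u_1$ or $u_1=u_2$, and it satisfies
\begin{equation}\label{eq:hom}
c(u_1,u_2,u_3)\,c(u_0,u_1,u_3)=c(u_0,u_1,u_2)\,c(u_0,u_2,u_3).
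\end{equation}
Hence we obtain a symmetric twisted partial action of $H$ on $A$ as follows. For $X\in\C_g$ and $Y\in\C_h$, let $\alpha_X(a)$ and $\omega_{X,Y}$ be the scalar matrices
\begin{gather*}
\alpha_X(a)(S,u)=\begin{cases}a(S,ug)&\text{if }ug\in S,\\0&\text{otherwise,}\end{cases}\\
\omega_{X,Y}(S,u)=\begin{cases}c(u,ug,ugh)&\text{if }ug,ugh\in S,\\0&\text{otherwise.}\end{cases}
\end{gather*}

Suppose that $\omega$ has an extension $w$. Write $\bar y\in U$ for the degree of a group-like element $y$. Fix $S\in\Omega$. For group-like elements $y_0,y_1,y_2$ with $\bar y_0\in S$, put
\[
W(y_0,y_1,y_2)=w(y_0^{-1}y_1,\,y_1^{-1}y_2)(S,\bar y_0)\in R_S^\times.
\]
By (\ref{eq:w1}), $W$ satisfies the identity (\ref{eq:hom}) for $(y_0,y_1,y_2,y_3)$ whenever $\bar y_0,\bar y_1\in S$. By (\ref{eq:w2}), $W(y_0,y_1,y_2)=c(\bar y_0,\bar y_1,\bar y_2)$ when all three degrees lie in $S$. Moreover, if $\sigma$ is a fixed group-like element of degree $s$, then $W$ is invariant under simultaneous left multiplication by $\sigma$.

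Let $\bar y,\bar z\in S$. The identity for the quadruples $(y,z,1,\sigma)$, $(y,z,\sigma z,\sigma)$ and $(y,\sigma y,\sigma z,\sigma)$ reads
\begin{align*}
W(z,1,\sigma)\,W(y,z,\sigma)&=W(y,z,1)\,W(y,1,\sigma),\\
W(z,\sigma z,\sigma)\,W(y,z,\sigma)&=W(y,\sigma z,\sigma),\\
W(y,z,1)\,W(y,\sigma y,\sigma)&=t_{\bar z}t_{\bar y}^{-1}\,W(y,\sigma z,\sigma).
\end{align*}
Here we used $W(y,z,\sigma z)=1$, $W(y,\sigma y,\sigma z)=t_{\bar z}t_{\bar y}^{-1}$ and $W(\sigma y,\sigma z,\sigma)=W(y,z,1)$. It follows that
\[
p(S)=t_{\bar y}\,W(y,\sigma y,\sigma)\,W(y,1,\sigma)^{-1}\in R
\]
does not depend on the choice of $y$ with $\bar y\in S$.

The function $p:\Omega\to R$ is locally constant. Its non-empty fibers contain pairwise disjoint cylinder sets of positive product measure, so $p$ takes only countably many values. But if $S=\langle s\rangle u$ is a single coset, then $R_S=\ka$ and $p(S)\in\ka^\times t_u$. This gives uncountably many values, a contradiction.
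\end{proof}

\begin{remark}
Under (a) and (b), the extension (\ref{eq:formula}) is unique up to a coboundary, in the following sense. Let $v$ be any extension of $\omega$. For $Y\in\C_h$ put
\[
d_Y=\sum_jq_{h,j}\,v_{Yx_j,\,\ka x_j^{-1}}.
\]
Then $d\in\Hom(H,A)$ is invertible and $e_Yd_Y=e_Y$. Applying (\ref{eq:w1}) and (\ref{eq:w2}) for $v$ to the triples $(X,Yx_j,\ka x_j^{-1})$, and using (\ref{eq:q}), we get
\[
\alpha_X(d_Y)\,v_{X,Y}=e_X\,w_{X,Y}\,d_{X\ot Y}.
\]
\end{remark}

In the remaining examples of this section, $\ka$ is algebraically closed of characteristic zero.

\begin{ex}
Let $H$ be the algebra of functions on a finite or connected reductive group $G$. Then $U(H)$ is the character group of the center $Z(G)$ (see \cite{Mu}), and the group-like elements of $H$ are the characters of $G$. By Theorem~\ref{thm:main}, all symmetric twisted partial actions of $H$ are globalizable if and only if
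\[
Z(G)\cap[G,G]=1.
\]
Thus non-globalizable actions exist for every non-abelian finite nilpotent group, and for every semisimple group which is not of adjoint type.
\end{ex}

\begin{ex}\label{ex:Q8}
Let $G$ be the quaternion group of order $8$, with center $L$. Grade $H=(\ka G)^*$ by the two characters of $L$. The simple objects of $\C_1$ are the four characters $\chi$ of $G$. The other component $\C_g$ has a single simple object $V$, of dimension $2$.

Choose $G$-isomorphisms $\gamma_\chi:\chi\ot V\to V$ with $\gamma_1=\id$. They extend to natural isomorphisms $\gamma_X:X\ot V\to X^{\tr}\ot V$ for $X\in\C_1$. In Example~\ref{ex:functor} take
\[
\Gamma=\ka[G/L],\qquad F(T)=T\ot V,\qquad\theta_{T,X}=\id_T\ot\gamma_X.
\]
By Schur's lemma, the values $\omega(\chi,\chi')=\gamma_\chi\gamma_{\chi'}\gamma_{\chi\chi'}^{-1}$ are scalars, so the action restricts to the subalgebra $\ka$. The module $F(V)=V\ot V$ is the sum of four distinct characters, and hence is not of the form $P^2$. By Lemma~\ref{lem:obstruction}, \emph{this symmetric twisted partial action of $(\ka G)^*$ on $\ka$ is not globalizable}. In the description of \cite[Section 2]{ABDP2}, it corresponds to the central subgroup $L$ and the quaternion cocycle of $(\ka\,G/L)^*$.
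\end{ex}

\begin{ex}
Let $L$ be a central subgroup of a finite group $G$, and grade $H=(\ka G)^*$ by the characters of $L$. Let $E/K$ be a Galois extension of fields containing $\ka$, with group $G/L$. The normal basis theorem provides natural $E$-linear equivariant isomorphisms $\gamma_X:X\ot E\to X^{\tr}\ot E$ for $X\in\C_1$, with $\gamma_\ka=\id$. The matrices $\omega_{X,Y}=\gamma_X\gamma_Y\gamma_{X\ot Y}^{-1}$ have entries in $K$. Together with the trivial action of $H_1$, and after extension by zero, they define a symmetric twisted partial action of $H$ on $K$.

We claim that \emph{this action is globalizable if and only if there is a $G$-Galois $K$-algebra $\widetilde E$ with $\widetilde E^L\cong E$ as $G/L$-algebras.}

If $\widetilde E$ exists, a normal basis of $\widetilde E$ supplies isomorphisms $\gamma_X$ over $\widetilde E$ in the remaining degrees. Then $w_{X,Y}=\gamma_X\gamma_Y\gamma_{X\ot Y}^{-1}$ is an extension of $\omega$.

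Conversely, for a character $\chi$ of $L$, let $\Gamma_\chi$ be the quotient of the skew group ring $E*G$ by the relations $l=\chi(l)$, $l\in L$. It is a central simple $K$-algebra of degree $[E:K]$. Our action is the restriction to $K$ of the one associated with the functor $F(T)=T\ot E$, from $\C_\chi$ to $\Gamma_\chi$-modules, and with $\theta_{T,X}=\id_T\ot\gamma_X$. If it is globalizable, Lemma~\ref{lem:obstruction} yields a $\Gamma_\chi$-module of dimension $[E:K]$ over $K$. So $\Gamma_\chi$ splits for every $\chi$. This is the classical condition for the existence of $\widetilde E$ (see \cite{Le}).
\end{ex}

\section{Globalization after stabilization}\label{sec:stable}

We return to an arbitrary field. For a vector space $W$, let $A_W=\End_A(W\ot A)$ be the algebra of column-finite matrices over $A$ of size $\dim W$. A symmetric twisted partial action on $A$ induces one on $A_W$, entry by entry.

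\begin{thm}\label{thm:stable}
Consider a symmetric twisted partial action of $H$ on $A$.
\begin{enumerate}
\item If $\dim W$ is infinite and at least $\dim H$, then the action on $A_W$ is globalizable. Here $H$ need not be split.
\item If $H$ is split of finite dimension $n$, then the action on $M_{n!}(A)$ is globalizable.
\end{enumerate}
\end{thm}

\begin{proof}
Every comodule is the union of its finite-dimensional subcomodules, so our natural families and their identities extend to arbitrary comodules. Let $Q$ be a direct sum of copies of the regular comodule $H$. We first prove that the action on $A_W$ is globalizable whenever
\begin{equation}\label{eq:free}
e_Q(Q\ot A)\cong W\ot A\quad\text{as right $A$-modules.}
\end{equation}

Choose $A$-linear maps $j:Q\ot A\to W\ot A$ and $j':W\ot A\to Q\ot A$ with $jj'=1$ and $j'j=e_Q$. For $X\in\C$, the formula $v\ot y\mapsto v_{(0)}\ot v_{(1)}y$ defines a natural comodule isomorphism $\tau_X:X\ot Q\to X^{\tr}\ot Q$, and $\tau_{X\ot Y}=\tau_X\tau_Y$. By naturality,
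\begin{equation}\label{eq:tau}
\tau_X\,e_{X\ot Q}=e_Q\,\tau_X,\qquad\tau_Y\,\omega_{X,Y\ot Q}=\omega_{X,Q}\,\tau_Y.
\end{equation}
Define $c\in\Hom(H,A_W)$ by
\[
c_X=\alpha_X(j)\,\omega_{X,Q}\,\tau_X^{-1}j'.
\]
Then $c_\ka=1$. By (T4), (T5) and (\ref{eq:tau}), $c_X$ is invertible in the corner with unit $e_X$, with inverse $j\tau_X\omega'_{X,Q}\alpha_X(j')$. Since $\alpha_X(j'j)\,\omega_{X,Q}=\omega_{X,Q}$, we obtain from (\ref{eq:tau}), (T3) and (T2) that
\begin{equation}\label{eq:cob}
\begin{aligned}
\alpha_X(c_Y)\,c_X
&=\alpha_X(\alpha_Y(j))\,\alpha_X(\omega_{Y,Q})\,\tau_Y^{-1}\,\omega_{X,Q}\,\tau_X^{-1}j'\\
&=\alpha_X(\alpha_Y(j))\,\alpha_X(\omega_{Y,Q})\,\omega_{X,Y\ot Q}\,\tau_{X\ot Y}^{-1}j'\\
&=\alpha_X(\alpha_Y(j))\,\omega_{X,Y}\,\omega_{X\ot Y,Q}\,\tau_{X\ot Y}^{-1}j'\\
&=\omega_{X,Y}\,c_{X\ot Y}.
\end{aligned}
\end{equation}

Put $b_X=c_X+1-e_X$, which is invertible, and $\beta_X(\varphi)=\alpha_X(\varphi)+1-e_X$, which is unital and multiplicative in $\varphi$. Define
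\[
w_{X,Y}=\beta_X(b_Y)\,b_X\,b_{X\ot Y}^{-1}.
\]
This family is natural, invertible and normalized. Since $e_Xe_{X\ot Y}\beta_X(b_Y)=\alpha_X(c_Y)$, equation (\ref{eq:cob}) gives (\ref{eq:w2}).

The two sides of (\ref{eq:w1}) are obtained by multiplying
\[
e_X\,\beta_X(\beta_Y(b_Z))\,w_{X,Y}\qquad\text{and}\qquad e_X\,w_{X,Y}\,\beta_{X\ot Y}(b_Z)
\]
on the right by $b_{X\ot Y}\,b_{X\ot Y\ot Z}^{-1}$. These two expressions agree after multiplication by $e_{X\ot Y}$, by (\ref{eq:w2}) and (T2). After multiplication by $1-e_{X\ot Y}$, both become $e_X(1-e_{X\ot Y})w_{X,Y}$. Hence $w$ is an extension of $\omega$. It remains to arrange (\ref{eq:free}).

\medskip
(1) Take $Q$ to be the sum of $\dim W$ copies of $H$, and put $N=e_Q(Q\ot A)$ and $M=W\ot A$. Then $N$ is a direct summand of $Q\ot A\cong M$. Conversely, $1_H\ot A$ is a direct summand of $e_H(H\ot A)$, with retraction $\epsilon\ot\id$, so $M$ is a direct summand of $N$. Each of $M$ and $N$ is isomorphic to a direct sum of countably many copies of itself. Eilenberg's swindle gives $N\cong N\oplus M\cong M$.

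\medskip
(2) The group $U=U(H)$ is finite. For $0\neq X\in\C_g$, the map $\tau_X$ carries $X\ot H_1$ onto $X^{\tr}\ot H_g$, so $\dim H_g=\dim H_1$. With the idempotents of Proposition~\ref{prop:idem}, put
\[
z_r=\sum_{S\subseteq U,\ |S|=r}\ \prod_{g\in S}1_g\prod_{g\notin S}(1_A-1_g),\qquad1\le r\le|U|.
\]
These are orthogonal central idempotents with sum $1_A$, and $\alpha_X(z_r)=e_Xz_r$ by (\ref{eq:idem}). So the action is the direct product of actions on the algebras $z_rA$, and we may assume that $z_r=1_A$ for some $r$. Then
\[
e_H(H\ot A)=\bigoplus_{g\in U}H_g\ot1_gA
\]
is free of rank $r\dim H_1\le n$. This rank divides $n!$, so (\ref{eq:free}) holds with $\dim W=n!$ for a suitable $Q$.
\end{proof}

Proposition~\ref{prop:bergman} complements this result from below. If the action on $M_m(A)$ is globalizable for every symmetric twisted partial action of a split Hopf algebra $H$, then every homogeneous component of $H$ has a comodule of dimension $m$.

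\end{document}
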